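\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{fed}{Definition}[section]
\newtheorem{teo}[fed]{Theorem}
\newtheorem{lem}[fed]{Lemma}
\newtheorem{cor}[fed]{Corollary}
\newtheorem{pro}[fed]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[fed]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sa}{{\rm sa}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\co}{conv}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Schur-Horn theorems in $\cZ$-stable C$^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 46L05; Secondary 46L35, 46L30, 52A07, 15A42}

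\begin{abstract}
Let $A$ be a separable unital C$^*$-algebra that absorbs the Jiang-Su algebra, and let
$D\subset A$ be a C$^*$-diagonal, or any abelian subalgebra whose pure states extend uniquely.
We prove that the diagonals of the unitary conjugates of a selfadjoint element are norm dense
in the set of elements of $D$ that it majorizes. For an arbitrary element or tuple, they are dense
in the part of $D$ that lies in the closed convex hull of the orbit. If $A$ is simple, this hull
has non-empty relative interior, and each interior point in $D$ is an exact diagonal.
We also solve the carpenter problem when $A$ is simple and exact: a positive contraction in $D$
is the diagonal of a projection if and only if some projection of $A$ has the same value at every
tracial state.
\end{abstract}

\maketitle

\section{Introduction}

For $x,y\in\RR^n$ one writes $x\prec y$, and says that $y$ \emph{majorizes} $x$, when
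\[
\sum_jx_j=\sum_jy_j\quad\text{and}\quad\sum_j(x_j-t)_+\le\sum_j(y_j-t)_+\,,\ \ t\in\RR .
\]
Equivalently, $x$ is a convex combination of permutations of $y$ (see \cite{Bhatia}).
Selfadjoint matrices are compared by applying this relation to their eigenvalues. Let
$D_n\subset M_n(\CC)$ be the diagonal algebra and let $E$ be the compression onto it. The
theorems of Schur \cite{Schur} and Horn \cite{Horn} say that, for a selfadjoint matrix $b$,
\begin{equation}\label{eq:SH}
\{E(ubu^*):u\in\cU_n\}=\{a\in D_n^\sa:a\prec b\}=D_n\cap\co\{ubu^*:u\in\cU_n\}.
\end{equation}
When $b$ is a projection, \eqref{eq:SH} shows that a positive contraction in $D_n$ is the diagonal
of a projection precisely when its trace is an integer. R.V. Kadison called this the carpenter's
theorem, and found that an integrality obstruction survives in $B(H)$ \cite{Kadison}.

Much is known about \eqref{eq:SH} in von Neumann algebras. In $B(H)$, A. Neumann
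\cite{Neumann} described the norm closure of the set of diagonals; for exact results on compact
operators see \cite{KW} and the recent work of M. Bownik and J. Jasper \cite{BJ}. In II$_1$ factors
the analogue of \eqref{eq:SH} was conjectured by Arveson and Kadison \cite{AK} and proved by
M. Ravichandran \cite{Rav}, after partial results in \cite{AM1,DFHS}. M. Argerami and P. Massey
\cite{AM} treated II$_\infty$ factors, where they showed that the three sets in \eqref{eq:SH} agree
after taking closures in the measure topology. Approximate theorems for normal operators and
commuting tuples are in \cite{KS,MR}.

C$^*$-algebras have diagonals too \cite{Kumjian}. The basic example is
$C(X)\subset C(X)\rtimes_r G$ for a free action of a discrete group, and X. Li \cite{Li} showed that
every stably finite classifiable C$^*$-algebra contains one. The second equality in \eqref{eq:SH}
has been extended to all C$^*$-algebras by Ng, Robert and Skoufranis \cite{NRS}, following
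\cite{Hiai,Sk}. For the first equality we know of no general result, although for the standard
diagonal of a UHF algebra an approximate version follows readily from the matrix case. The methods
used in factors rely on cutting by spectral projections, and a C$^*$-algebra may have no non-trivial
projections at all. Moreover, the diagonal now has to be prescribed at every point of the spectrum
of $D$, and there can be topological obstructions to doing so, even approximately
(Remark \ref{rem:optimal}).

In this paper we prove Schur-Horn theorems for all diagonals in all separable unital
C$^*$-algebras that absorb the Jiang-Su algebra $\cZ$. The three sets in \eqref{eq:SH} agree after
taking norm closures. The first and the third agree, in the same sense, for arbitrary elements and
tuples, with no normality or commutativity assumption (Theorem \ref{teo:SH}). When the algebra is
simple we obtain exact results: every element of $D$ in the relative interior of the closed convex
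hull of the orbit is the diagonal of a point of the orbit itself (Theorem \ref{teo:exact}). This covers
strict majorization, and it shows that in the presence of tracial states an element is unitarily
equivalent to one with zero diagonal exactly when all of them vanish on it. Finally, for simple exact
algebras we solve the carpenter problem completely (Theorem \ref{teo:carpenter}). Kadison's integer
is replaced by the tracial data of a projection, and there is no other obstruction. For instance, a
continuous function $a:\TT\to[0,1]$ is the zeroth Fourier coefficient of a projection in the
irrational rotation algebra $A_\theta$ if and only if $\int a\in\ZZ+\theta\ZZ$.

The use of a subalgebra orthogonal to the diagonal to solve Schur-Horn problems comes from
\cite{DFHS} (see also \cite{MR}). Here the orthogonality has to hold uniformly over a compact set of
pure states. We obtain it from the observation that these states behave like product states along
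central sequences. The principle that interior points should be exact diagonals has precedents in
$B(H)$ (see \cite{MT} and the references there), but our proof is different.

Section \ref{sec:prelim} fixes notation and records two facts on states and traces. In Section
\ref{sec:product} we construct central sequences of unitaries that are uniformly distributed at every
point of the diagonal. Section \ref{sec:maj} deals with majorization; its main result is that
arbitrarily small pieces of a unitary orbit have convex hulls with non-empty relative interior.
In Section \ref{sec:SH} we combine these tools to prove the approximate and exact Schur-Horn
theorems, and then the carpenter's theorem.

\section{Preliminaries}\label{sec:prelim}

Throughout, $A$ is a separable unital C$^*$-algebra. We write $A^\sa$ for its selfadjoint part,
$\cU(A)$ for its unitary group, $\cU_0(A)$ for the component of the identity, and $T(A)$ for the
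(possibly empty) set of tracial states. Put
\[
N=\{x\in A^\sa:\ \tau(x)=0\text{ for all }\tau\in T(A)\}.
\]
A bounded tracial functional is a linear combination of tracial states, so it vanishes on $N$.
A \emph{tuple} is an element $b=(b_1,\dots,b_n)$ of $(A^\sa)^n$, normed by $\max_l\|b_l\|$. Linear maps
and multiplications act on tuples coordinatewise. An arbitrary element of $A$ is regarded as the
pair formed by its real and imaginary parts.

If $A$ is simple and $g\in A$ is positive and non-zero, there are $s_1,\dots,s_m\in A$ with
\begin{equation}\label{eq:full}
\sum_ks_k^*\,g^2\,s_k=1 .
\end{equation}
The map $\Gamma_g(x)=\sum_kg\,s_k\,x\,s_k^*\,g$ then takes values in $gAg$ and preserves every
tracial state. If $B$ is a hereditary subalgebra containing $g$ and $\tau$ is a bounded trace on $B$,
then $\tau\circ\Gamma_g$ is a bounded trace on $A$ that extends $\tau$.

\begin{fed}
An abelian C$^*$-subalgebra $D=C(X)$ of $A$, containing the unit, has the \emph{extension property}
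if for each $x\in X$ the evaluation at $x$ extends to a unique state $\varphi_x$ of $A$.
\end{fed}

Every C$^*$-diagonal has this property \cite{Kumjian}. By uniqueness, each $\varphi_x$ is pure and
$x\mapsto\varphi_x$ is weak$^*$ continuous. The formula $E(y)(x)=\varphi_x(y)$ defines a conditional
expectation onto $D$, and we call $E(y)$ the \emph{diagonal} of $y$. Archbold, Bunce and Gregson
\cite{ABG} proved that
\begin{equation}\label{eq:ABG}
E(y)\in\overline{\co}\,\{vyv^*:v\in\cU(D)\},\qquad y\in A .
\end{equation}
Averaging one coordinate at a time, we see that \eqref{eq:ABG} also holds for tuples. It implies that
$\tau\circ E=\tau$ for $\tau\in T(A)$. From now on $D$, $X$ and $E$ always have this meaning.

The Jiang-Su algebra $\cZ$ is simple, unital, nuclear and infinite-dimensional, and
$\cZ\cong\cZ\otimes\cZ\otimes\cdots$ \cite{JS}. The algebra $A$ is \emph{$\cZ$-stable} if
$A\cong A\otimes\cZ$. In that case $A\cong A\otimes\cZ\otimes\cZ\otimes\cdots$, and we denote by
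$\pi_j:\cZ\to A$ the embedding onto the $j$-th copy of $\cZ$. For each $z\in\cZ$ the sequence
$(\pi_j(z))_j$ is \emph{central}, that is, $\|[\pi_j(z),y]\|\to0$ for all $y\in A$.

\begin{lem}\label{lem:factor}
Let $(z_j)$ be a central sequence of positive contractions in $A$. Then
$\|E(yz_j)-E(y)E(z_j)\|\to0$ for every $y\in A$.
\end{lem}
\begin{proof}
Otherwise, after passing to a subsequence, there are $x_j\to x$ in $X$ such that
$|\varphi_{x_j}(yz_j)-\varphi_{x_j}(y)\varphi_{x_j}(z_j)|$ is bounded below. Let $\psi$ be a
weak$^*$ cluster point of the functionals $\varphi_{x_j}(\,\cdot\,z_j)$. Since
$\|v^*vz_j-v^*z_jv\|\to0$ for $v\in A$, we have $0\le\psi\le\varphi_x$. As $\varphi_x$ is pure,
$\psi=\psi(1)\varphi_x$. Evaluating at $y$ gives a contradiction.
\end{proof}

\begin{lem}\label{lem:almost trace}
Let $\omega\in A^*$ satisfy $\|\omega\circ\Ad u-\omega\|\le\delta$ for all $u\in\cU(A)$. Then
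$\|\omega|_N\|\le\delta$.
\end{lem}
\begin{proof}
By \cite[Theorem A]{BGM}, for each non-empty bounded subset $S$ of the predual of a von Neumann
algebra there is a point $\sigma$ that minimizes $\sup_{s\in S}\|\sigma-s\|$ and is fixed by all
isometries preserving $S$. Apply this to the unitary orbit of $\omega$ in $A^*$. We get a tracial
functional $\sigma$ with $\|\sigma-\omega\|\le\delta$, and $\sigma$ vanishes on $N$.
\end{proof}

\section{Product states and central sequences}\label{sec:product}

By Lemma \ref{lem:factor}, the states $\varphi_x$ restrict approximately to product states on widely
spaced copies of $\cZ$. We have no control over the factors, which depend on $x$. So we look for an
element that has almost the same distribution in all product states. The first step is to find one
whose distribution is never a point mass.

\begin{lem}\label{lem:variance}
There are $d\in\NN$ and a selfadjoint $h\in\cZ^{\otimes d}$ such that $\psi(h^2)>\psi(h)^2$ for every
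product state $\psi$.
\end{lem}
\begin{proof}
A state with zero variance on all selfadjoint elements is multiplicative, and $\cZ$ has no
characters. By compactness of the state space there are $y_1,\dots,y_k\in\cZ^\sa$ such that each state
has positive variance on at least one of them.

Let $I=\{1,\dots,k\}$. Index the tensor factors by the disjoint union $\Lambda$ of $I$ and the set of
all functions $f:I\to I$, and write $y^{(s)}$ for the copy of $y$ in the factor $s\in\Lambda$. Define
\[
h=\sum_{m\in I}\ \sum_{f:I\to I}\ y_{f(m)}^{(m)}\ y_m^{(f)} .
\]
Given $\psi=\bigotimes_s\psi_s$, choose $\gamma(s)\in I$ so that $\psi_s$ has positive variance on
$y_{\gamma(s)}$. Take $f=\gamma|_I$ and $m=\gamma(f)$. The summand of $h$ indexed by $(m,f)$ is then
$y_{\gamma(m)}^{(m)}y_{\gamma(f)}^{(f)}$. Put
\[
v=\big(y_{\gamma(m)}-\psi_m(y_{\gamma(m)})\big)^{(m)}\,
\big(y_{\gamma(f)}-\psi_f(y_{\gamma(f)})\big)^{(f)} .
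\]
Every other summand of $h$ is trivial in the factor $m$ or in the factor $f$, so it contributes
nothing to $\psi(vh)$. Hence $\psi(vh)$ is the product of two positive variances, while $\psi(v)=0$.
If $h$ had zero variance we would have $\psi(vh)=\psi(v)\psi(h)=0$.
\end{proof}

\begin{lem}\label{lem:flat}
Given $M\in\NN$ and $\e>0$, there are $L\in\NN$ and a unitary $w\in\cZ^{\otimes L}$ such that
$|\psi(w^m)|<\e$ for all product states $\psi$ and all integers $m$ with $1\le|m|\le M$.
\end{lem}
\begin{proof}
Take $h$ from Lemma \ref{lem:variance}, scaled so that $\|h\|\le1/M$. For $1\le|m|\le M$, the
distribution of $mh$ in a product state is supported in $[-1,1]$ and is not a point mass, so
$|\psi(e^{imh})|<1$. The product states form a compact set, so these numbers are bounded by some
$\beta<1$. Let $w=(e^{ih})^{\otimes k}$, where $\beta^k<\e$.
\end{proof}

\begin{pro}\label{pro:Haar}
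Let $A$ be $\cZ$-stable. There is a central sequence of unitaries $(w_j)$ in $A$ such that
\[
\lim_j\|E(y\,w_j^m)\|=0,\qquad y\in A,\ \ m\in\ZZ\setminus\{0\}.
\]
\end{pro}
\begin{proof}
By separability it is enough to consider a finite set $F$ of contractions, $M\in\NN$ and $\e>0$, and to
find a unitary $w'$ with $\|[w',y]\|<\e$ and $\|E(yw'^m)\|<4\e$ for $y\in F$, $1\le|m|\le M$. Take
$w\in\cZ^{\otimes L}$ from Lemma \ref{lem:flat}. Approximate each of these powers $w^m$, within $\e$,
by a linear combination of elementary tensors $z_1\otimes\dots\otimes z_L$ of positive contractions.

Now choose $j_1<\dots<j_L$ successively. At the $l$-th step, apply Lemma \ref{lem:factor} to the
sequences $(\pi_j(z_l))_j$ and the finitely many elements
$y\,\pi_{j_1}(z_1)\cdots\pi_{j_{l-1}}(z_{l-1})$. In this way we can make
\[
\sup_{x\in X}\Big|\varphi_x\big(y\,\pi_{j_1}(z_1)\cdots\pi_{j_L}(z_L)\big)
-\varphi_x(y)\prod_l\varphi_x(\pi_{j_l}(z_l))\Big|
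\]
as small as we wish, for all $y\in F$ and all the elementary tensors involved. Let $w'$ be the image of
$w$ under $\pi_{j_1}\otimes\dots\otimes\pi_{j_L}$, and let $\psi_x$ be the product state
$\bigotimes_l\varphi_x\circ\pi_{j_l}$. For suitable choices we get
$|\varphi_x(yw'^m)-\varphi_x(y)\psi_x(w^m)|<3\e$ for all $x$, and so $\|E(yw'^m)\|<4\e$. The
commutator estimate holds as soon as $j_1$ is large enough.
\end{proof}

\section{Majorization in C$^*$-algebras}\label{sec:maj}

For a tuple $b$ we write $\cU(b)$ and $\cU_0(b)$ for its orbits under $\cU(A)$ and $\cU_0(A)$, and
$K(b)$ for the norm closed convex hull of $\cU(b)$. Note that $K(b)\subset b+N^n$.

\begin{fed}
Let $a,b\in A^\sa$. We say that $a$ is \emph{majorized} by $b$, and write $a\prec b$, if
\[
\tau((a-t)_+)\le\tau((b-t)_+)\quad\text{and}\quad\tau((t-a)_+)\le\tau((t-b)_+)
\]
for all $t\in\RR$ and all lower semicontinuous traces $\tau:A_+\to[0,\infty]$.
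\end{fed}

The main theorem of \cite{NRS} states that
\begin{equation}\label{eq:NRS}
a\prec b\iff a\in K(b),\qquad a,b\in A^\sa .
\end{equation}
If $A$ is simple, \eqref{eq:full} shows that a trace is either bounded or infinite on all non-zero
positive elements. So in that case $a\prec b$ means that $\sigma(a)\subset\co\sigma(b)$ and
\[
\tau(a)=\tau(b),\quad\tau((a-t)_+)\le\tau((b-t)_+),\qquad\tau\in T(A),\ t\in\RR .
\]

We need local versions of $K(b)$. For a hereditary subalgebra $B\subset A$ and $r>0$, let
\[
\cO_r^B(b)=\{e^{iH}be^{-iH}:H\in B^\sa,\ \|H\|\le r\},\qquad K_r^B(b)=\overline{\co}\ \cO^B_r(b).
\]
We omit $B$ when $B=A$.

\begin{lem}\label{lem:Kaplansky}
If a tuple $c$ of $A$ lies in the weak$^*$ closed convex hull of
$\{e^{iH}be^{-iH}:H\in(B^{**})^\sa,\ \|H\|\le r\}$, then $c\in K_r^B(b)$. In particular,
$K(b)=K_\pi(b)$.
\end{lem}
\begin{proof}
By Kaplansky's density theorem, each such $e^{iH}be^{-iH}$ is a weak$^*$ limit of elements of
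$\cO_r^B(b)$. So $c$ is in the weak closure of $\co\cO_r^B(b)$, which is its norm closure. For the last
assertion, every unitary of $A$ equals $e^{iH}$ for some selfadjoint $H\in A^{**}$ with $\|H\|\le\pi$.
\end{proof}

Call a tuple $b$ \emph{independent} if $1,b_1,\dots,b_n$ are linearly independent. We will show that
$K_r(b)$ is then as large as the traces allow. We use two theorems of Herstein
\cite[Chapter 1]{Herstein} on a simple non-commutative ring $R$ of characteristic zero: a Lie ideal of
$R$ that is not central contains $[R,R]$, and $[R,R]$ generates $R$ as a ring. A simple unital
C$^*$-algebra is simple as a ring, and its centre is $\CC$.

\begin{lem}\label{lem:Lie}
Let $A$ be simple and infinite-dimensional, and let $b$ be independent. If $W\subset A^n$ is a linear
subspace that contains $b$ and satisfies $[A,W]\subset W$, then $[A,A]^n\subset W$.
\end{lem}
\begin{proof}
Identify $A^n$ with $A\otimes\CC^n$, and let $V=\{v\in\CC^n:[A,A]\otimes v\subset W\}$. Suppose that a
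non-zero functional $\lambda$ on $\CC^n$ vanishes on $V$. Then $b_\lambda=\sum_l\lambda_lb_l$ is not a
scalar. So in an irreducible representation of $A$ there are orthonormal vectors $\xi_1,\dots,\xi_5$
with $\langle b_\lambda\xi_3,\xi_2\rangle\ne0$. Kadison's transitivity theorem gives $h\in A^\sa$ with
$h\xi_j=j\xi_j$. Functions of $h$ provide mutually orthogonal positive elements $h_1,\dots,h_5$ with
$h_j\xi_j=\xi_j$, and then $h_2b_\lambda h_3\ne0$.

For $y\in h_1Ah_2$, $y'\in h_3Ah_4$ and $x\in h_5Ah_1$, orthogonality gives
\[
[x,[y,[y',b]]]=-[x,\ yby'+y'by]=-xyby' .
\]
Since $Ah_1^2A$ spans $A$, it follows that $W\supset h_5W'h_4$, where $W'$ is the sub-bimodule of
$A^n$ generated by $h_2bh_3$. As $A$ is a simple bimodule whose endomorphisms are the scalars,
$W'=A\otimes V'$ for a subspace $V'\subset\CC^n$. For $v\in V'$, the Lie ideal
$\{y\in A:y\otimes v\in W\}$ contains $h_5Ah_4$. This is a non-zero space of square-zero elements, so
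it is not central, and Herstein's theorem gives $v\in V$. Thus $\lambda$ vanishes on $V'$, which
contradicts $h_2b_\lambda h_3\ne0$.
\end{proof}

\begin{pro}\label{pro:interior}
Let $A$ be simple and infinite-dimensional, and let $b$ be independent. For every $r>0$, the set
$K_r(b)$ has non-empty interior in the affine space $b+N^n$.
\end{pro}
\begin{proof}
We may assume that $r<\pi$. Let $(H_k)_{k\ge1}$ be dense in the ball of radius $r/2$ of $A^\sa$, and put
\[
c=\sum_k2^{-k}e^{iH_k}be^{-iH_k}\in K_r(b).
\]
Suppose that $c$ is not an interior point. Then there are $c_j\in(b+N^n)\setminus K_r(b)$ with
$c_j\to c$. By the Hahn-Banach theorem there are functionals $\omega_j(x)=\sum_l\omega_{j,l}(x_l)$ on
$(A^\sa)^n$, with each $\omega_{j,l}\in A^*$ hermitian, such that
\begin{equation}\label{eq:support}
\|\omega_j\|=\|\omega_j|_{N^n}\|=1,\qquad\sup_{K_r(b)}\omega_j\le\omega_j(c)+\|c_j-c\| .
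\end{equation}
Let $\mathbb A=\ell^\infty(\NN,A)$, which contains $A$ as the constant sequences. Fix a free ultrafilter
and define $\Omega_l(x)=\lim_j\omega_{j,l}(x_j)$ along it, for $x=(x_j)\in\mathbb A$. Write
$\Omega(x)=\sum_l\Omega_l(x_l)$ for $x\in\mathbb A^n$. We will show that each $\Omega_l$ is tracial.

By \eqref{eq:support}, $\Omega(e^{iH}be^{-iH})\le\Omega(c)$ for all $H\in\mathbb A^\sa$ with
$\|H\|\le r$. The definition of $c$ forces equality for each $H_k$, and hence for all $H\in A^\sa$ with
$\|H\|\le r/2$. Let $v=e^{iH}$ for such an $H$, and let $x\in\mathbb A^\sa$. For small real $t$ the
unitary $e^{itx}v$ has a selfadjoint logarithm of norm at most $r$. So
$t\mapsto\Omega(e^{itx}vbv^*e^{-itx})$ has a local maximum at $0$. Therefore
\begin{equation}\label{eq:derivatives}
\Omega([x,vbv^*])=0,\qquad\Omega([x,[x,b]])\ge0 ,
\end{equation}
where in the second relation we took $v=1$.

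The first relation extends by linearity to all $x\in\mathbb A$. Apply it to
$v=e^{it_1y_1}\cdots e^{it_ky_k}$, with $y_1,\dots,y_k\in A^\sa$, and differentiate in each variable at
$0$. We find that $\Omega([x,\,\cdot\,])$ vanishes on $b$ and on all the iterated commutators
$[y_1,[y_2,\dots[y_k,b]\dots]]$. By Lemma \ref{lem:Lie}, $\Omega_l(xy)=\Omega_l(yx)$ for all $l$, all
$x\in\mathbb A$ and all $y\in[A,A]$. The elements $y$ with this property form a ring, so
\begin{equation}\label{eq:central}
\Omega_l(xy)=\Omega_l(yx),\qquad x\in\mathbb A,\ y\in A .
\end{equation}
Next let $y\in\mathbb A$, and add the second relations in \eqref{eq:derivatives} for $x=y+y^*$ and for
$x=i(y-y^*)$. Using \eqref{eq:central} we get
\begin{equation}\label{eq:second}
\Omega\big(yby^*+y^*by-(yy^*+y^*y)\,b\big)\le0 .
\end{equation}
Consider unital maps $\Phi(x)=\sum_kp_k^*xp_k$ and $\Psi(x)=\sum_mq_m^*xq_m$, given by finitely many
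elements $p_k,q_m\in A$. Let $z\in\mathbb A$, and sum \eqref{eq:second} over the elements
$y=p_kzq_m^*$. By \eqref{eq:central} the result is
\begin{equation}\label{eq:second2}
\Omega\big(z\Psi(b)z^*+z^*\Phi(b)z-zz^*\Phi(b)-z^*z\Psi(b)\big)\le0 .
\end{equation}

Let $\varphi$ be a pure state, $\alpha=\varphi(b)\in\RR^n$ and $\e>0$. We can choose $\Phi$ with
$\|\Phi(b)-\alpha\|\le4\e$. Indeed, by excision \cite[Proposition 2.2]{AAP} there is a positive $h$ of
norm one with $\|h(b-\alpha)h\|\le\e$. Then $g=(h-\frac12)_+$ is non-zero and satisfies
$\pm g(b_l-\alpha_l)g\le4\e g^2$, so we may take $p_k=gs_k$ with $s_k$ as in \eqref{eq:full}. Choose
$\Psi$ in the same way for a second pure state, with value $\beta$ at $b$. Letting $\e\to0$ in
\eqref{eq:second2}, we obtain
\[
\sum_l(\beta_l-\alpha_l)\,\Omega_l(zz^*-z^*z)\le0 .
\]
Exchanging the two states gives equality. Since $b$ is independent, the vectors $\beta-\alpha$ span
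$\RR^n$. So $\Omega_l(zz^*)=\Omega_l(z^*z)$ for all $z\in\mathbb A$, and $\Omega_l$ is tracial.

It follows that $\sup_{u\in\cU(A)}\|\omega_{j,l}\circ\Ad u-\omega_{j,l}\|$ tends to $0$ along the
ultrafilter; otherwise, unitaries and contractions that nearly attain these suprema would give
$u,x\in\mathbb A$ with $\Omega_l(uxu^*)\ne\Omega_l(x)$. By Lemma \ref{lem:almost trace},
$\|\omega_j|_{N^n}\|$ tends to $0$ along the ultrafilter. This contradicts \eqref{eq:support}.
\end{proof}

We close the section with two lemmas for later use. The first is a form of R\aa dstr\"om's
cancellation law \cite{Radstrom}. We say that $c$ has \emph{margin} $\eta>0$ in a set if the set
contains $c+x$ for all $x\in N^n$ with $\|x\|\le\eta$.

\begin{lem}\label{lem:margin}
Let $b$ be a tuple.
\begin{enumerate}
\item If $c$ has margin $\eta$ in $K_r(b)$, and $b'\in b+N^n$ satisfies $\|b'-b\|\le\eta$, then
$c\in K_r(b')$.
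\item If $c$ has margin $\eta$ in $K(b)$, then so does every element of $K(c)$.
\end{enumerate}
\end{lem}
\begin{proof}
The space $N^n$ and its norm are invariant under unitary conjugation. So, for every bounded
functional $\omega$ on $(A^\sa)^n$,
\[
\sup_{K_r(b')}\omega\ \ge\ \sup_{K_r(b)}\omega-\eta\,\|\omega|_{N^n}\|\ \ge\ \omega(c).
\]
This proves (1). For (2), the points with margin $\eta$ in $K(b)$ form a closed, convex, unitarily
invariant set.
\end{proof}

\begin{lem}\label{lem:projection}
Let $M$ be a von Neumann algebra with no finite type I summand. Let $q\in M$ be a projection such
that $1$ is subequivalent to a finite direct sum of copies of $q$, and also to one of copies of $1-q$.
Let $c\in M$ be a positive contraction with $\tau(c)=\tau(q)$ for all normal tracial states $\tau$. If
$0<r\le\pi/2$ and $\kappa=\sin^2r$, then $(1-\kappa)q+\kappa c$ is in the weak$^*$ closed convex hull of
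\[
\{e^{iH}qe^{-iH}:H\in M^\sa,\ \|H\|\le r\}.
\]
\end{lem}
\begin{proof}
Suppose first that $c$ is a projection with $q\wedge c^\perp\sim q^\perp\wedge c$. After removing the
corner where $q$ and $c$ agree, the structure theorem for two projections
\cite[Theorem V.1.41]{Takesaki} lets us write
\[
q=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad c=\begin{pmatrix}C^2&CS\\CS&S^2\end{pmatrix},
\]
with $C,S$ positive and $C^2+S^2=1$. Put
\[
q_\pm=\begin{pmatrix}1-\kappa S^2&Y_\pm\\Y_\pm^*&\kappa S^2\end{pmatrix},\qquad
Y_\pm=\kappa\,CS\pm i\sqrt{\kappa(1-\kappa)}\,S .
\]
Since $|Y_\pm|^2=\kappa S^2(1-\kappa S^2)$, these are projections, obtained from $q$ by rotations
through the angle $\arcsin(\sqrt\kappa S)\le r$. Their average is $(1-\kappa)q+\kappa c$.

It remains to show that a general $c$ is in the weak$^*$ closed convex hull of such projections. We
treat the two central summands of $M$ separately. If $M$ is of type II$_1$, with centre-valued trace
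$T$, then $c$ belongs to the compact convex set $\{0\le y\le1:T(y)=T(q)\}$. Its extreme points are
projections. Indeed, if the spectral projection of $y$ for $[\eta,1-\eta]$ is non-zero, we can split it
into equivalent halves $e_1,e_2$, and $y\pm\eta(e_1-e_2)$ remains in the set. A projection $y$ with
$T(y)=T(q)$ satisfies $q\wedge y^\perp\sim q^\perp\wedge y$, because
$q-q\wedge y^\perp\sim y-q^\perp\wedge y$. So the Krein-Milman theorem applies.

If $M$ is properly infinite, the hypothesis shows that $q$ and $1-q$ are properly infinite, and hence
equivalent to $1$. Choose projections $e_k\le q$ and $f_k\le1-q$, all equivalent to $1$, that decrease
to $0$. Let $g_k=1-e_k-f_k$. Then $g_kcg_k+f_k\to c$ in the weak$^*$ topology, and $g_kcg_k+f_k$ is
in the closed convex hull of the projections $y$ with $f_k\le y\le f_k+g_k$. For these,
$q\wedge y^\perp\ge e_k$ and $q^\perp\wedge y\ge f_k$, so both are equivalent to $1$.
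\end{proof}

\section{Schur-Horn theorems in $\cZ$-stable C$^*$-algebras}\label{sec:SH}

In this section $A$ is $\cZ$-stable, and $D=C(X)\subset A$ has the extension property. We prove the
approximate Schur-Horn theorem (Theorem \ref{teo:SH}), its exact version (Theorem \ref{teo:exact}) and
the carpenter's theorem (Theorem \ref{teo:carpenter}). All three rest on the next proposition. It says
that, as far as the diagonal is concerned, an average of conjugations can be replaced by a single
conjugation of the same size and with the same support.

\begin{pro}\label{pro:average}
For every tuple $b$, every hereditary subalgebra $B\subset A$ and every $r>0$,
\[
E(K_r^B(b))\subset\overline{E(\cO_r^B(b))} .
\]
\end{pro}
\begin{proof}
Let $(w_j)$ be given by Proposition \ref{pro:Haar}. Write $A_\infty=\ell^\infty(\NN,A)/c_0(\NN,A)$, and
let $E_\infty:A_\infty\to D_\infty$ be induced by $E$. As $(w_j)$ is central, there is a
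$*$-homomorphism $\theta:C(\TT,A)\to A_\infty$ that sends $f\otimes y$ to the class of $(f(w_j)y)_j$.
With respect to normalized Lebesgue measure,
\begin{equation}\label{eq:integral}
E_\infty(\theta(F))=E\Big(\int_\TT F\Big),\qquad F\in C(\TT,A).
\end{equation}
Indeed, for trigonometric polynomials this is Proposition \ref{pro:Haar}, and they are dense.

Let $c=\sum_k\lambda_ke^{iH_k}be^{-iH_k}$ be a finite convex combination, with $H_k\in B^\sa$ and
$\|H_k\|\le r$. Let $\e>0$. Choose a continuous partition of unity $(f_k)$ on $\TT$ such that $f_k=1$
on an arc of measure close to $\lambda_k$. Choose also a positive contraction $e\in B$ with $eH_ke$
close to $H_k$ for all $k$. If these approximations are good enough, the function
$h=\sum_kf_k\otimes eH_ke$ satisfies
\[
\Big\|\int_\TT e^{ih}\,b\,e^{-ih}-c\,\Big\|<\e .
\]
The element $\theta(h)$ is represented by the sequence
\[
G_j=e\Big(\sum_kf_k(w_j)^{1/2}H_k\,f_k(w_j)^{1/2}\Big)e\in B^\sa ,
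\]
and $\|G_j\|\le r$. By \eqref{eq:integral}, $\|E(e^{iG_j}be^{-iG_j})-E(c)\|<\e$ for large $j$.
\end{proof}

\begin{teo}[A Schur-Horn theorem for $\cZ$-stable C$^*$-algebras]\label{teo:SH}
Let $A$ be a separable unital $\cZ$-stable C$^*$-algebra, and let $D\subset A$ have the extension
property. For every $n$-tuple $b$,
\[
\overline{E(\cU_0(b))}^{\,\|\ \|}=\overline{E(\cU(b))}^{\,\|\ \|}=D^n\cap K(b).
\]
In particular, for $b\in A^\sa$,
\[
\overline{E(\cU(b))}^{\,\|\ \|}=\{a\in D^\sa:\ a\prec b\}.
\]
\end{teo}
\begin{proof}
By \eqref{eq:ABG}, $E(\cU(b))$ is contained in the closed set $D^n\cap K(b)$. Conversely, let
$a\in D^n\cap K(b)$. Then $a=E(a)\in E(K_\pi(b))$ by Lemma \ref{lem:Kaplansky}, so Proposition
\ref{pro:average} puts $a$ in the closure of $E(\cU_0(b))$. The last assertion follows from
\eqref{eq:NRS}.
\end{proof}

\begin{rem}\label{rem:optimal}
Some hypothesis on the algebra is needed. In $M_2(C(S^2))$, with its usual diagonal, let $b$ be the
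Bott projection and $a=e_{11}$. The projections $a$ and $b$ are locally equivalent, as are their
complements, so $a\prec b$. But the $(1,1)$ entry of $ubu^*$ has to vanish somewhere, since otherwise
its first column would trivialize the Bott bundle. So $\|E(ubu^*)-a\|=1$ for every unitary $u$.

The closure cannot be removed either, as the example used in \cite{AM} for II$_\infty$ factors shows
here too. If $A$ is simple and purely infinite, $E$ is faithful and $p\ne0,1$ is a projection, then
$1\prec p$. However, $E(1-upu^*)\ne0$ for every unitary $u$.
\end{rem}

In a simple algebra, the closure is needed only at the boundary. Let $K(b)^\circ$ denote the interior of
$K(b)$ relative to its closed affine hull.

\begin{teo}[An exact Schur-Horn theorem]\label{teo:exact}
Let $A$ be a simple separable unital $\cZ$-stable C$^*$-algebra, and let $D\subset A$ have the
extension property. For every $n$-tuple $b$,
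\[
D^n\cap K(b)^\circ\ \subset\ E(\cU_0(b))\ \subset\ D^n\cap K(b),
\]
and the first set is dense in the third.
\end{teo}
\begin{proof}
There is nothing to prove if all the $b_l$ are scalars. Otherwise, the coordinates of $b$ are real
affine functions of a maximal independent subtuple, and these relations persist on $K(b)$. So we may
assume that $b$ is independent. By Proposition \ref{pro:interior}, $K(b)^\circ$ is then the non-empty
interior of $K(b)$ in $b+N^n$. If $c\in K(b)^\circ$, then $E(c)\in K(b)^\circ$ by \eqref{eq:ABG} and
Lemma \ref{lem:margin}(2). Convex combinations with $E(c)$ prove the density assertion. The second
inclusion is contained in Theorem \ref{teo:SH}.

Let $a\in D^n\cap K(b)^\circ$. We construct $r_k>0$, unitaries $u_k\in\cU_0(A)$, and interior points
$c_k$ of $K_{r_k}(b)$ in $b+N^n$, such that
\begin{equation}\label{eq:induction}
E(u_kc_ku_k^*)=a,\qquad\|u_{k+1}-u_k\|\le r_k,\qquad r_{k+1}\le2^{-k}.
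\end{equation}
We start with $r_0=\pi$, $u_0=1$ and $c_0=a$.

Suppose that $c_k$ has margin $\eta$ in $K_{r_k}(b)$. Choose $r_{k+1}\le2^{-k}$ with
$2r_{k+1}\|b\|\le\eta$. By Proposition \ref{pro:interior} there is a point $b'$ with some margin
$\eta'$ in $K_{r_{k+1}}(b)$. We have $\|b'-b\|\le2r_{k+1}\|b\|\le\eta$, so $c_k\in K_{r_k}(b')$ by
Lemma \ref{lem:margin}(1). Hence
\[
a=E(u_kc_ku_k^*)\in E\big(K_{r_k}(u_kb'u_k^*)\big).
\]
Proposition \ref{pro:average} now gives $H\in A^\sa$ with $\|H\|\le r_k$ such that, for
$u_{k+1}=e^{iH}u_k$, the error
\[
x=a-E(u_{k+1}b'u_{k+1}^*)\in D^n
\]
has norm less than $\eta'$. Since $E$ preserves all tracial states, $x\in N^n$. Therefore
$c_{k+1}=b'+u_{k+1}^*\,x\,u_{k+1}$ is an interior point of $K_{r_{k+1}}(b)$, and
$E(u_{k+1}c_{k+1}u_{k+1}^*)=a$. This completes the construction.

By \eqref{eq:induction}, the unitaries $u_k$ converge in norm to some $u\in\cU_0(A)$. Also
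$\|c_k-b\|\le2r_k\|b\|\to0$. So $E(ubu^*)=a$.
\end{proof}

\begin{cor}\label{cor:strict}
Let $A$ and $D$ be as in Theorem \ref{teo:exact}. Let $b\in A^\sa$, with $\co\sigma(b)=[\alpha,\beta]$,
and let $a\in D^\sa$. Suppose that $\sigma(a)\subset(\alpha,\beta)$ and that
\[
\tau(a)=\tau(b),\quad\tau((a-t)_+)<\tau((b-t)_+),\qquad\tau\in T(A),\ t\in(\alpha,\beta).
\]
Then $a=E(ubu^*)$ for some $u\in\cU_0(A)$.
\end{cor}
\begin{proof}
Take a compact interval $J\subset(\alpha,\beta)$ with $\sigma(a)$ in its interior. By compactness there
is $\eta>0$ such that $\sigma(a)+[-\eta,\eta]\subset J$ and
$\tau((a-t)_+)+\eta\le\tau((b-t)_+)$ on $T(A)\times J$. Let $x\in N$ with $\|x\|\le\eta$. Then
$\sigma(a+x)\subset J$, and $\tau((a+x-t)_+)\le\tau((b-t)_+)$ for $t\in J$. For $t\notin J$ the left side
equals $(\tau(b)-t)_+$, so the inequality still holds. Thus $a+x\prec b$. By \eqref{eq:NRS},
$a\in K(b)^\circ$.
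\end{proof}

The next corollary extends the classical fact that a matrix of trace zero is unitarily equivalent to
one with zero diagonal (see \cite{Fillmore}). It applies equally to finitely many elements at once.

\begin{cor}\label{cor:zero}
Let $A$ and $D$ be as in Theorem \ref{teo:exact}, with $T(A)\ne\emptyset$, and let $y\in A$. There is a
unitary $u$ with $E(uyu^*)=0$ if and only if $\tau(y)=0$ for all $\tau\in T(A)$.
\end{cor}
\begin{proof}
The condition is necessary because $\tau\circ E=\tau$. For the converse, consider any tuple
$b\in N^n$. A linear combination of its coordinates that is a scalar must be zero, so we may assume
that $b$ is independent. Take $c\in K(b)^\circ\subset N^n$. Every $x\in N$ majorizes $0$, by Jensen's
inequality, so $0\in K(x)$. Averaging one coordinate at a time, we get $0\in K(c)$. By Lemma
\ref{lem:margin}(2), $0\in K(b)^\circ$, and Theorem \ref{teo:exact} applies.
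\end{proof}

We now turn to projections, for which we can also handle the boundary. The difficulty is that the
prescribed diagonal may take the values $0$ and $1$. From here on $A$ is simple, exact and
$\cZ$-stable. By \cite{Rordam}, together with Haagerup's theorem on quasitraces \cite{Haagerup}, there
are two possibilities. Either $A$ is purely infinite, or $T(A)\ne\emptyset$, $A$ has stable rank one
and $A$ has strict comparison. The last property implies the following: if $f\in D$ is positive, $p$ is
a projection, and $\mu_\tau\{f>0\}<\tau(p)$ for all $\tau\in T(A)$, then $f$ is Cuntz subequivalent to
$p$. Here $\mu_\tau$ is the measure on $X$ induced by $\tau$.

Fix a positive contraction $a\in D$ that is not a projection. For $0<\delta<1/2$ let
$V_\delta=\{\delta<a<1-\delta\}\subset X$, and let $B_\delta$ be the hereditary subalgebra of $A$
generated by $C_0(V_\delta)$. Fix $\delta_0$ with $V_{\delta_0}\ne\emptyset$. Fix also a non-zero
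$g\in D$ with $0\le g\le\delta_0$ and $\supp g\subset V_{\delta_0}$, and a positive contraction
$\chi\in D$ that equals $0$ on $\{a\le\delta_0\}$ and $1$ on $\{a\ge1-\delta_0\}$.

For $\delta\le\delta_0$, we call a projection $q$ \emph{$\delta$-adapted} if
\[
q-\chi\in B_\delta,\qquad qB_\delta\ne0,\qquad(1-q)B_\delta\ne0 ,
\]
and \emph{adapted} if this holds for some $\delta$. Such a $q$ multiplies $B_\delta$ into itself, and
$E(q)=\chi$ outside $V_\delta$. The property is preserved if we decrease $\delta$, or if we conjugate
$q$ by $e^{iH}$ with $H\in B_\delta^\sa$.

\begin{lem}\label{lem:start}
Let $p\ne0,1$ be a projection with $\tau(p)=\tau(a)$ for all $\tau\in T(A)$. Then $p$ is unitarily
equivalent to an adapted projection.
\end{lem}
\begin{proof}
Let $0<\eta<\delta_0$ and $\delta=\eta/2$. Consider positive contractions $f_0,f_1\in D$ with
\begin{equation}\label{eq:bumps}
\begin{aligned}
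f_0&=1\text{ on }\{a\le\delta\},&f_0&=0\text{ on }\{a\ge\eta\},\\
f_1&=1\text{ on }\{a\ge1-\delta\},&f_1&=0\text{ on }\{a\le1-\eta\}.
\end{aligned}
\end{equation}
If a projection $q$ satisfies $qf_0=0$ and $qf_1=f_1$, then $(q-\chi)(f_0+f_1)=0$. Since
$1-f_0-f_1\in C_0(V_\delta)$, this gives $q-\chi\in B_\delta$.

Suppose that $T(A)\ne\emptyset$. Take $\eta<\min_\tau\tau(g)$; this minimum is positive by simplicity.
We have $(1-\eta)\,\mu_\tau\{a>1-\eta\}+\tau(g)\le\tau(a)$, and likewise for $1-a$. Hence
\begin{equation}\label{eq:room}
\mu_\tau\{a>1-\eta\}<\tau(p),\qquad\mu_\tau\{a<\eta\}<\tau(1-p),\qquad\tau\in T(A).
\end{equation}
By strict comparison there are $x_0\in(1-p)A$ and $x_1\in pA$ with $x_k^*x_k=(f_k-\frac14)_+$. Let
$x=x_0+x_1$, so that $|x|=|x_0|+|x_1|$, and let $x=v|x|$ be the polar decomposition in $A^{**}$. As
$A$ has stable rank one, Pedersen's theorem \cite[Theorem 5]{Pedersen} gives $u\in\cU(A)$ that agrees
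with $v$ on the spectral projection of $|x|$ for $(\frac18,\infty)$. Let $\phi:[0,\infty)\to[0,1]$ be
continuous, with $\phi=0$ on $[0,\frac14]$ and $\phi=1$ on $[\frac12,\infty)$. The functions
$f_k'=\phi(|x_k|)$ again satisfy \eqref{eq:bumps}, and $uf_k'=vf_k'\in x_kA$. So $q=u^*pu$ satisfies
$qf_0'=0$ and $qf_1'=f_1'$, and therefore $q-\chi\in B_\delta$. If $qB_\delta=0$, then $E(q)$ vanishes
outside $\{a\ge1-\delta\}$, which contradicts \eqref{eq:room}. In the same way, $(1-q)B_\delta\ne0$.

Suppose now that $A$ is purely infinite. Then $A$ has real rank zero \cite{Zhang}. By interpolation
\cite{Brown}, the hereditary subalgebra generated by $C_0(\{a>1-\delta_0\})$ contains a projection $e$
with $ef_1=f_1$. By \cite{Cuntz}, $B_{\delta_0}$ contains orthogonal non-zero projections $e',e''$ with
$[e']=[p]-[e]$ in $K_0(A)$. The projection $q=e+e'$ satisfies $qf_0=0$, $qf_1=f_1$, $qe'=e'$ and
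$qe''=0$, so it is $\delta$-adapted. Both $p$ and $q$ are different from $0$ and $1$, and they have the
same class in $K_0(A)$. So they are unitarily equivalent \cite{Cuntz}.
\end{proof}

For $0<\kappa\le1$, we call a positive contraction $d\in D$ \emph{$\kappa$-admissible} if
\begin{equation}\label{eq:admissible}
(1-\kappa)\,d\le a,\qquad(1-\kappa)(1-d)\le1-a ,
\end{equation}
and both inequalities are strict at every point where $0<a<1$. This implies $\|d-a\|\le\kappa$. Every
positive contraction in $D$ is $1$-admissible.

\begin{lem}\label{lem:step}
Let $0<r\le\pi/2$, $\kappa=\sin^2r$ and $0<\kappa'<1$. Let $q$ be an adapted projection such that
$q-a\in N$ and $E(q)$ is $\kappa$-admissible. Then there is an adapted projection $q'\in\cO_r(q)$ such
that $E(q')$ is $\kappa'$-admissible.
\end{lem}
\begin{proof}
Say $q$ is $\delta$-adapted, and let $0<\e<\delta/2$. Let $\phi:[0,1]\to[0,1]$ be the continuous
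function that is $0$ on $[0,\e]$, the identity on $[2\e,1-2\e]$, $1$ on $[1-\e,1]$, and affine on the two
remaining intervals. With $\Gamma_g$ as in Section \ref{sec:prelim}, put
\[
a'=\phi(a)+E\big(\Gamma_g(a-\phi(a))\big),\qquad c=\frac{a'-(1-\kappa)E(q)}\kappa .
\]
The second term of $a'$ is supported in $\supp g$. We have $a'-a\in N$, so $c-q\in N$. Also
$\|a'-a\|\to0$ as $\e\to0$. Outside $V_\e$ we have $a'=E(q)=\chi$, so $c=\chi$ there and $c-q\in B_\e$.

We claim that $0\le c\le1$ for small $\e$. By \eqref{eq:admissible}, the function
$c_0=(a-(1-\kappa)E(q))/\kappa$ satisfies $0\le c_0\le1$, with strict inequalities on the compact set
$\supp g$. This proves the claim on $\supp g$. On $\{a\le2\e\}$ we have
$0\le c=\phi(a)/\kappa\le c_0$, and in the same way $c_0\le c\le1$ on $\{a\ge1-2\e\}$. At all other
points $c=c_0$.

In particular $a'=(1-\kappa)E(q)+\kappa c$ is a positive contraction. It is $\kappa'$-admissible once
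$\|a'-a\|<\kappa'\delta_0$. Indeed, the first inequality in \eqref{eq:admissible} then holds strictly on
$\{a\ge\delta_0\}$, while on $\{a\le\delta_0\}$ we have $a'=\phi(a)\le a$. The second inequality is
symmetric. Fix such an $\e$, and write $B=B_\e$.

Let $e\in A^{**}$ be the unit of $M=B^{**}=eA^{**}e$; it commutes with $q$ and $c$. We check that
Lemma \ref{lem:projection} applies to $qe$ and $ce$ in $M$. The algebra $B$ is simple and
infinite-dimensional, so $M$ has no finite type I summand. Bounded traces on $B$ extend to $A$, so they
vanish on $c-q$. Since $qB\ne0$, there is a non-zero positive $h\in qBq\subset B$. If
$\sum_ks_k^*h^2s_k=1$, the column $(hs_ke)_k$ shows that $e$ is subequivalent to finitely many copies of
$qe$. The same argument works for $(1-q)e$.

Lemmas \ref{lem:projection} and \ref{lem:Kaplansky} now give $(1-\kappa)q+\kappa c\in K_r^B(q)$. The
diagonal of this element is $a'$. By Proposition \ref{pro:average}, there is $q'\in\cO_r^B(q)$ with
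$E(q')$ as close to $a'$ as we wish. The projection $q'$ is $\e$-adapted, so $E(q')=a'$ outside $V_\e$.
On the compact set $\{\e\le a\le1-\e\}$ the inequalities for $a'$ are strict, so they persist for
$E(q')$ when the approximation is close enough.
\end{proof}

\begin{teo}[A carpenter's theorem for $\cZ$-stable C$^*$-algebras]\label{teo:carpenter}
Let $A$ be a simple separable unital exact $\cZ$-stable C$^*$-algebra, and let $D\subset A$ have the
extension property. For a positive contraction $a\in D$, the following are equivalent:
\begin{enumerate}
\item $a=E(q)$ for some projection $q\in A$;
\item there is a projection $p\in A$ with $\tau(p)=\tau(a)$ for all $\tau\in T(A)$.
\end{enumerate}
If $a$ is not a projection and $p\ne0,1$ is as in {\rm(2)}, then $q$ can be chosen unitarily
equivalent to $p$.
\end{teo}
\begin{proof}
Since $\tau\circ E=\tau$, (1) implies (2). Assume (2). If $a$ is a projection, take $q=a$. Otherwise we
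may assume that $p\ne0,1$. This is automatic if $T(A)\ne\emptyset$, and if $A$ is purely infinite any
non-trivial projection will do.

Let $r_0=\pi/2$, $r_k=2^{-k}$ for $k\ge1$, and $\kappa_k=\sin^2r_k$. Lemma \ref{lem:start} gives an
adapted projection $q_0$ unitarily equivalent to $p$, and $E(q_0)$ is $\kappa_0$-admissible because
$\kappa_0=1$. By Lemma \ref{lem:step} there are adapted projections
$q_{k+1}=e^{iH_k}q_ke^{-iH_k}$, with $\|H_k\|\le r_k$, such that $E(q_{k+1})$ is
$\kappa_{k+1}$-admissible. The products $e^{iH_k}\cdots e^{iH_0}$ converge in norm to a unitary $u$, and
$\|E(q_k)-a\|\le\kappa_k\to0$. So $q=uq_0u^*$ satisfies $E(q)=a$.
\end{proof}

\begin{cor}\label{cor:rotation}
Let $\theta$ be irrational, and let $E$ be the canonical expectation of
$A_\theta=C(\TT)\rtimes_\theta\ZZ$ onto $C(\TT)$. A continuous function $a:\TT\to[0,1]$ is the diagonal
of a projection in $A_\theta$ if and only if $\int_\TT a\in\ZZ+\theta\ZZ$.
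\end{cor}
\begin{proof}
The rotation is free and minimal, so $C(\TT)$ is a diagonal, and $A_\theta$ is simple, nuclear and
$\cZ$-stable \cite{TW}. Its only tracial state is $\int_\TT E(\cdot)$, and the values of this state on
projections form the set $(\ZZ+\theta\ZZ)\cap[0,1]$ \cite{PV,Rieffel}.
\end{proof}

\begin{rem}
By \cite{TW} and \cite{Li}, all the theorems of this section apply to the crossed product of any
minimal homeomorphism of an infinite, finite-dimensional compact metric space, and to suitable diagonals
in all unital stably finite classifiable C$^*$-algebras. Three questions are not settled here. For a
general $b$, we have not determined which boundary points of $K(b)$ are exact diagonals. Lemma
\ref{lem:factor} needs the states $\varphi_x$ to be pure, so our results do not cover Cartan subalgebras
without the extension property, such as the standard one in a Cuntz algebra. Finally, we do not know
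whether Theorem \ref{teo:SH} can fail for a simple infinite-dimensional algebra that is not
$\cZ$-stable.
\end{rem}

\end{document}
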